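# Standard scaling, crossover function and corrections to scaling in the conserved Bray–Humayun model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Bray–Humayun model with conserved order parameter is analysed in dimension $d\ge2$ without any scaling ansatz. For every finite $N$ the spectrum of scaling exponents is proved to be flat. For large $N$ the crossover from multiscaling to standard scaling is obtained in closed form, with an error bound and with the amplitude of the crossover time. The solution is then shown to converge to a universal scaling function. The corrections are $O(L^{-\omega})$ for any prescribed $\omega<2$ once $N$ is large enough, which rules out the suggestion that the correction-to-scaling exponent vanishes as $N\to\infty$.

## 1 - Introduction

After a quench to zero temperature, the structure factor of an $N$-component order parameter is expected to take the standard form $C(k,t)\sim L^dF(kL)$, with $L=t^{1/4}$ for conserved vector fields [1]. The soluble case $N=\infty$ behaves differently. Coniglio and Zannetti [2] found multiscaling, $C\sim L^{\varphi(x)}$, where $x$ is the wave vector in units of its peak value and

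$$\varphi(x)=d\,\psi(x),\qquad \psi(x)=1-(x^2-1)^2. \tag{1.1}$$

Bray and Humayun (BH) [3] used Mazenko's gaussian closure [4] to add a cubic term of order $1/N$. Assuming standard scaling, they constructed the scaling function formally for large $N$ and estimated a crossover time $t^*\sim(\Delta N)^{4/d}(\ln N)^3$, where $\Delta$ is the size of the initial fluctuations. Rojas and Bray solved the scaling equation numerically [5] and explained its exponential tail [6].

The time-dependent equation was integrated numerically by Castellano and Zannetti [7,8]. They observed the crossover and proposed a scaling form for it, fixing only its two limits. They also reported in [7] that the BH estimate of $t^*$ missed their data by orders of magnitude.

Rapapa and Bray [9] linearized about the scaling solution and computed a correction-to-scaling exponent $\omega$ for $N\le50$. Their values decrease with $N$. They suggested that $\omega$ probably tends to zero, and left its large-$N$ behaviour as an open problem.

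All this work on finite $N$ is numerical or formal. To my knowledge it has not been shown that solutions of the BH equation actually reach standard scaling. Here this is proved for large $N$, together with the crossover function and the rate of approach, and multiscaling is excluded for all finite $N$. The underlying mechanism is that of BH: the cubic term creates weight at small wave vectors, which the linear instability later amplifies.

Section 2 defines the model and states the results. Section 3 sets up the method and treats $N=\infty$. Section 4 contains the proofs for finite $N$, and section 5 the conclusions.

## 2 - BH model and statement of results

In the form used in [7], the model is

$$\partial_tC=-2k^2[k^2+R(t)]C-\frac{2k^2}{N}R(t)\,\widehat{G^3},\qquad R=r+gS. \tag{2.1}$$

Here $G$ is the correlation function, $C=\widehat G$, $S(t)=G(0,t)$ and $r<0<g$. The saturation value of $S$ is $S_{eq}=-r/g$.

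Throughout, $d\ge2$ and the initial state is white noise with an ultraviolet cutoff. That is, $C(k,0)=\Delta\chi(k)$ with $\Delta>0$, where $\chi$ is radial, compactly supported, between 0 and 1, and equal to 1 near the origin. I assume $S(0)<S_{eq}$.

Put

$$n=\frac{C}{(2\pi)^dS_{eq}},\qquad \delta=\frac{\Delta}{(2\pi)^dS_{eq}},\qquad \epsilon=\frac{S_{eq}^2}{N},\qquad a=-R.$$

With $m=\int n\,d^dk$ and $M_j=\int k^jn\,d^dk$, equation (2.1) becomes

$$\partial_tn=-2k^4n+2ak^2(n+\epsilon D),\qquad D=n*n*n,\qquad a=|r|(1-m). \tag{2.2}$$

Define

$$q=\int_0^ta\,dt',\qquad \kappa^2=\frac{q}{2t},\qquad \beta=\frac{q^2}{2t}=\kappa^2q,\qquad x=\frac k\kappa,\qquad L=t^{1/4}.$$

The probe of scaling used in [7] is $Y=aL^2$, which diverges like $(\ln t)^{1/2}$ when $N=\infty$.

**Theorem 1 (every finite $N$).** *Let $\epsilon>0$. At large times $q/t^{1/2}$ stays between two positive constants. For every $X$ there is $c_X>0$ such that, for all large $t$,*

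$$C(k,t)\ge c_X(kL)^2L^d\qquad\text{when } kL\le X. \tag{2.3}$$

The total weight is at most $S_{eq}$. Hence the average of $C$ over any shell $0<\xi_1\le kL\le\xi_2$ lies between constant multiples of $L^d$. In this sense $\varphi\equiv d$, without logarithmic corrections.

For large $N$, let $\Omega_j$ be the area of the unit sphere in $\mathbb R^j$, with $\Omega_1=2$, and set

$$w=\frac{\Omega_{d-1}}{\Omega_d^2}\Big(\frac{\sqrt3}{2}\Big)^{d-3},\qquad \gamma=2^{-d/2}\,\Gamma(1+\tfrac d2)\,w,\qquad h=\frac{\sqrt\pi}{2}\,\Omega_d,$$

$$\ell=\ln\frac1\epsilon,\qquad B=\ln\frac{\ell^{(d+1)/2}}{h\gamma\epsilon},\qquad \Lambda(t)=-\ln(t^{-d/4}+\epsilon),\qquad \sigma(t)=\frac{\ln\Lambda}{\sqrt\Lambda}.$$

**Theorem 2 (crossover).** *Fix $r$, $g$, the initial state and a compact interval $I$ with $[\frac12,\frac43]\subset I\subset(0,\sqrt2)$. There are $T_0$ and $N_0$ such that, uniformly for $t\ge T_0$, $N\ge N_0$ and $x\in I$,*

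$$n(k,t)=\big[\delta+\epsilon\gamma(\Lambda k^2)^{-d/2}\big]\,e^{\beta\psi(x)}\,[1+O(\sigma)], \tag{2.4}$$

$$h\,\beta^{-1/2}e^{\beta}\big[\delta\kappa^d+\epsilon\gamma\Lambda^{-d/2}\big]=1+O(\sigma). \tag{2.5}$$

*The weight of $n$ outside the shell $|x-1|\le\sigma$ is smaller than any power of $1/\Lambda$.*

To make this explicit, define

$$t^*=\frac{\ell^3}{2}\left[\frac{\Delta N}{(2\pi)^d\gamma S_{eq}^3}\right]^{4/d},\qquad s=(t/t^*)^{d/4}. \tag{2.6}$$

Let $N\to\infty$ with $s$ bounded away from zero. Then $\Lambda=\ell+o(1)$, and (2.5) gives $\beta=\ell+O(\ln\ell)$. Since $\kappa^4=\beta/2t$, the ratio of the second term to the first in (2.5) is $s[1+O(\sigma)]$. Therefore $\beta=B-\ln(1+1/s)+O(\sigma)$, and (2.4) becomes

$$C(x\kappa,t)=\Delta\Big(1+\frac{s}{x^d}\Big)\Big(\frac{e^Bs}{1+s}\Big)^{\psi(x)}\Big[1+O\Big(\frac{\ln\ell}{\sqrt\ell}\Big)\Big]. \tag{2.7}$$

The logarithmic derivative of this form with respect to $L$ is

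$$\varphi(x,s)=d\left[\frac{s}{s+x^d}+\frac{\psi(x)}{1+s}\right]. \tag{2.8}$$

It goes from (1.1) at small $s$ to $d$ at large $s$. Slopes measured between two times with a fixed ratio, as in [7], converge to the mean of (2.8) over $\ln s$.

**Theorem 3 (convergence).** *Fix $r$, $g$, the initial state and $0<\omega<2$. For each sufficiently large $N$ there are a constant $b>0$ and a probability density $F$ such that, as $t\to\infty$,*

$$\int\left|L^{-d}n(\xi/L,t)-F(\xi)\right|d^d\xi=O(L^{-\omega}), \tag{2.9}$$

*$q=2bt^{1/2}[1+O(L^{-\omega})]$ and $Y\to b$. The pair $(b,F)$ depends only on $d$ and $\epsilon$. It satisfies $2b^2=B+O(\ell^{-1/2}\ln\ell)$ and the BH scaling equation*

$$F(\xi)=\frac{8b\epsilon}{\xi^d}\int_0^\xi\eta^{d+1}e^{-2(\xi^4-\eta^4)+4b(\xi^2-\eta^2)}(F*F*F)(\eta)\,d\eta. \tag{2.10}$$

By Fourier transformation, $G$ differs from its scaling form by $O(L^{-\omega})$ uniformly in space. The exponent cannot exceed 2, because the left side of (2.9) is at least $1-m\sim bL^{-2}/|r|$.

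## 3 - Method of solution and results for $N=\infty$

*Basic identities*

Radial symmetry gives $\int D=m^3$ and $\int k^2D=3m^2M_2$. Hence

$$\dot a=-|r|\dot m=2|r|\,[M_4-(1+3\epsilon m^2)aM_2]. \tag{3.1}$$

With $y=a/\kappa^2$ and $\mu_j=M_j/\kappa^j$ one finds

$$\frac{d\ln q}{d\ln t}=\frac y2,\qquad \frac{d\ln\kappa^2}{d\ln t}=\frac y2-1,\qquad \frac{d\ln\beta}{d\ln t}=y-1, \tag{3.2}$$

$$\dot y=2|r|\kappa^2\Big[\mu_4-(1+3\epsilon m^2)\mu_2\,y+\frac{y(2-y)}{2|r|q}\Big]. \tag{3.3}$$

Let $\Phi(k,t)=2k^2q-2k^4t=\beta\psi(x)$ and $K(t',t)=e^{\Phi(k,t)-\Phi(k,t')}$. For any $t_0\le t$,

$$n(k,t)=K(t_0,t)\,n(k,t_0)+2\epsilon k^2\int_{t_0}^ta(t')K(t',t)D(k,t')\,dt'. \tag{3.4}$$

Since $k^2e^{-2k^4t}\le t^{-1/2}$, Picard iteration in the norm $\sup|n|+\int(1+k^6)|n|$ gives a unique local solution, continuous in $t$ and $\epsilon$. By (3.4) it is nonnegative while $a>0$. By (3.1), $a$ cannot reach zero. Thus $0<m<1$, the norm of $D$ is bounded linearly by that of $n$, and the solution is global.

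For every $\epsilon\ge0$,

$$1\ge\int n(k,0)\,e^{2k^2t(2\kappa^2-k^2)}\,d^dk.$$

Since $n(k,0)=\delta$ near the origin, this forces $\kappa\to0$ as $t\to\infty$.

The hypothesis $d\ge2$ is needed for the following fact.

**Lemma 1.** *Let $f_1,f_2\ge0$ be radial, with weights $m_1,m_2$, and supported in the shell $|k-1|\le\eta\le1/10$. On that shell, $f_1*f_2$ is bounded below by $cm_1m_2$, equals $m_1m_2[w+O(\eta)]$, and has gradient $O(m_1m_2)$. The constants depend only on $d$.*

*Proof.* The sum of two independent isotropic vectors of lengths $k_1,k_2$ has density

$$\frac{\Omega_{d-1}}{\Omega_d^2}\,\frac{\sin^{d-3}\alpha}{k_1k_2k^{d-2}},\qquad k^2=k_1^2+k_2^2+2k_1k_2\cos\alpha.$$

This is smooth and positive when all three lengths lie in $[0.9,1.1]$. It equals $w$ when they all equal 1. Integrate over $k_1$ and $k_2$. ∎

*The case $N=\infty$*

This paragraph recovers the result of [2] in the form needed later. Let $\epsilon=0$, so that $n=n(k,0)e^\Phi$.

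At any late time at which $\beta$ is below a fixed constant, $m=O(t^{-d/4})$. Then $a\ge|r|/2$ and $y\ge2$, so $\beta$ increases at least like $t$. It follows that $\beta\to\infty$. Laplace's method now gives

$$m\sim h\delta\kappa^d\beta^{-1/2}e^\beta,\qquad \mu_2\sim\mu_4\sim m.$$

Whenever $m\le1/2$ at a late time, (3.1) gives $d\ln m/dt\ge c\kappa^2=cq/2t$, which is not integrable. So eventually $m\ge1/2$. Then (3.3) gives $y\to1$. Hence $m\to1$ and $\beta=\frac d4\ln t+O(\ln\ln t)$.

Consequently, for $\epsilon=0$ and all large $t$, the following inequalities hold strictly:

$$|y-1|\le\tfrac12,\qquad |\beta-\Lambda|\le\Lambda^{1/2},\qquad \sup_k n\le\Lambda\kappa^{-d},\qquad \int_{|x-1|>\sigma}(1+x^6)\,n\,d^dk\le\Lambda^{-2}. \tag{3.5}$$

The method for large $N$ is to show that (3.5) persists forever, and then to compare two solutions that obey it.

## 4 - Results for finite $N$

### *Arbitrary $N$: proof of Theorem 1*

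In this part, constants may depend on everything except time.

**Lower bound on $q$.** This step adapts the interpolation idea of Kohn and Otto [10]. Fix a large $t$ and let $J(t')=\int n(k,t')(k^2+1/t)^{-1}d^dk$. Then $J(0)\lesssim\ln t$. Using $k^4/(k^2+1/t)\ge k^2-1/t$ in (2.2) gives

$$J(t')+2\int_0^{t'}M_2\,dt''\lesssim q(t)+\ln t\qquad(t'\le t).$$

By the Cauchy–Schwarz inequality, $m^2\le J\,(M_2+1/t)$. Hence $\int_0^tm^2\,dt'\lesssim(q+\ln t)^2$. On the other hand, $\int_0^tm\,dt'=t-q/|r|=t[1-o(1)]$. Therefore $q\gtrsim t^{1/2}$, and the logarithm can be dropped.

From now on $q$, $\kappa$, $\beta$ refer to time $t$. For a small fixed $\eta>0$ and all large $t$, the same bound yields

$$\int_{k^2\le\eta/q}n(k,t')\,d^dk\le\tfrac14\quad(t'\le t),\qquad \int_0^tM_2\,dt'\lesssim t\kappa^2. \tag{4.1}$$

**Lemma 2.** *Fix $\mu\in(0,1)$ and let $t$ be large. Suppose that at every $t'\in[t/16,t/4]$ with $m(t')\ge1-\mu$, the region $k\ge\mu\kappa$ carries weight at least $\mu$. Then $a\gtrsim\kappa^2$ on $[t/8,t/4]$. Moreover, on a set of times $\mathcal T\subset[t/8,t/4]$ of measure at least $t/16$, one has $D(k,t')\gtrsim\kappa^{-d}$ for $k\le c_0\kappa$, with a constant $0<c_0<1/2$.*

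*Proof.* Put $a_1=\mu^3\kappa^2/(2+6\epsilon)$. Whenever $a\le a_1$, we have $m\ge1-\mu$, so $M_2\ge\mu^3\kappa^2$. Since $M_4\ge M_2^2$, equation (3.1) then gives $\dot a\ge|r|\mu^6\kappa^4$. Thus $a$ reaches $a_1$ within a time $O(\kappa^{-2})=o(t)$ and does not fall below it.

The time averages of $a$ and $M_2$ are $O(\kappa^2)$. So both quantities are $O(\kappa^2)$ outside a set of times of measure $t/16$. At the remaining times a weight $\mu/2$ lies in $\mu\kappa\le k\le c_1\kappa$, for some constant $c_1$. Some subshell of relative half-width $1/20$ therefore carries a weight bounded below. Apply Lemma 1, rescaled to that subshell, and convolve once more. ∎

**Upper bound on $q$.** Suppose that $\beta$ is unbounded. Choose times $t\to\infty$ at which $\beta(t)=\max_{[1,t]}\beta$. For $t'\in[t/16,t/4]$ we then have $q(t')\le q/2$, and so

$$K(t',t)\ge e^{k^2q/2}\qquad\text{for }k^2\le\kappa^2/2. \tag{4.2}$$

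Let $m_<$ be the weight of $n(\cdot,t')$ in $k^2\le\kappa^2/2$. Equations (3.4), (4.1) and (4.2) give

$$1\ge m(t)\ge m_<+\tfrac\eta2\,(m_<-\tfrac14).$$

Hence $m_<\le1-2\mu$ for some fixed $\mu\in(0,1/2)$, and Lemma 2 applies.

Integrate the last term of (3.4) over $t'\in\mathcal T$ and $c_0\kappa/2\le k\le c_0\kappa$. This gives

$$1\ge m(t)\gtrsim\kappa^4t\,e^{c_0^2\beta/8}=\tfrac12\beta\, e^{c_0^2\beta/8},$$

which is impossible as $\beta\to\infty$. Thus $q\asymp L^2$ and $\kappa\asymp1/L$.

**The spectrum.** By (4.1), the hypothesis of Lemma 2 now holds for all large $t$. In particular $a\gtrsim L^{-2}$ at all late times. For bounded $kL$ we also have $K\ge e^{-2k^4t}\gtrsim1$. Equation (3.4) therefore gives (2.3) for some $X>0$.

Suppose (2.3) holds for a given $X$. The sum of three open shells $X/2<|\xi|<X$ is the open ball of radius $3X$. Hence $D(k,t')\gtrsim L^d$ for $kL\le2X$ and $t'\in[t/2,t]$. By (3.4), the bound (2.3) then holds for $2X$. Induction completes the proof. ∎

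### *Large $N$: proof of Theorem 2*

Choose $T$ large, and then choose $\epsilon$ small depending on $T$. This makes $\Lambda(t)$ as large as needed for all $t\ge T$. Implied constants now depend only on $d$ and $I$. The symbol $\zeta$ denotes a quantity $O(e^{-c\ln^2\Lambda})$, which absorbs any power of $\Lambda$.

By section 3 and continuity in $\epsilon$, (3.5) holds on $[T,T^2]$. Assume that it holds on $[T,t]$, with $t\ge T^2$. I derive (2.4) and (2.5) at time $t$, and show that (3.5) is strict there. Continuity then extends (3.5) to all times.

**Consequences of (3.5).** Primes denote values at $t'\in[T,t]$, and $\theta=q'/q$. From (3.2),

$$\theta^4\le t'/t\le\theta,\qquad \kappa^2\le\kappa'^2\le\theta^{-3}\kappa^2. \tag{4.3}$$

Since $t\ge e^{4\Lambda/d}$, the quantities $\kappa$, $1-m$ and $1/(|r|q)$ are $O(\zeta)$.

Split $n$ into its parts inside and outside the shell $|x-1|\le\sigma$. The terms of $D$ that contain the outer part add up to at most $3\Lambda^{-2}\sup n\le3\Lambda^{-1}\kappa^{-d}$. Lemma 1 applies to the remaining term. At every time in $[T,t]$, therefore,

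$$D\le\Lambda\kappa^{-d},\qquad \int k^6D\lesssim\kappa^6,\qquad D=w\kappa^{-d}[1+O(\sigma)]\ \text{ for }k=O(\sigma\kappa). \tag{4.4}$$

Use (3.4) with $t_0=T$ to write $n=n_{old}+n_{new}$, where $n_{old}=K(T,t)n(k,T)$ and

$$n_{new}=2\epsilon\beta x^2\int_{\theta_T}^1K\,D(k,t')\,d\theta,\qquad \theta_T=\frac{q(T)}{q}\le t^{-1/8}. \tag{4.5}$$

For $k\le1$, the source acting before time $T$ contributes at most a $T$-dependent constant times $\epsilon k^2e^\Phi$. For $k\ge1$ we have $K(T,t)\le e^{-k^4t/2}$. Thus, for small $\epsilon$,

$$n_{old}=[n(k,0)+O(k^2)]e^\Phi\quad(k\le1),\qquad n_{old}\le e^{-k^4t/2}\,n(k,T)\quad(k\ge1). \tag{4.6}$$

**The region $x\in I$.** By (4.3),

$$\Phi(k,t')=\beta x^2\theta\,(2-k^2/\kappa'^2)\ge c\beta\theta. \tag{4.7}$$

Divide (4.5) by $e^{\Phi(k,t)}$ and split the integral into three ranges.

- For $\theta\ge\sigma^2$, (4.4) and (4.7) bound the contribution by $\epsilon\kappa^{-d}\zeta$.
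- For $\theta\le\Lambda^{-d-3}$, the contribution is $O(\epsilon\kappa^{-d}\Lambda^{-d-1})$. Note that $\theta_T$ lies in this range.
- In between, (4.3) gives $0\le\Lambda-\Lambda'\le\frac d4\ln(t/t')=O(\ln\Lambda)$. So $\beta'=\beta[1+O(\sigma)]$ and $\kappa'^2=\beta'/q'=\kappa^2\theta^{-1}[1+O(\sigma)]$. In particular $k=O(\sigma\kappa')$.

In the middle range we therefore have

$$D(k,t')=w\kappa^{-d}\theta^{d/2}[1+O(\sigma)],\qquad \Phi(k,t')=2\beta x^2\theta+O(\beta\sigma^4).$$

The integral is of Gamma type, and

$$e^{-\Phi}n_{new}=\epsilon w\kappa^{-d}\,\Gamma(1+\tfrac d2)\,(2\beta x^2)^{-d/2}[1+O(\sigma)].$$

Together with (4.6) and $\beta=\Lambda[1+O(\sigma)]$, this proves (2.4).

By Laplace's method, the weight in the shell equals the left side of (2.5) times $1+O(\sigma)$. Since this weight is at most 1,

$$\delta e^\beta\lesssim\Lambda^{1/2}\kappa^{-d},\qquad \epsilon e^\beta\lesssim\Lambda^{(d+1)/2}. \tag{4.8}$$

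**Outside the shell.** I claim that

$$\epsilon K\le\zeta\,e^{-(1-\theta)x^4}\qquad\text{if }|x-1|>\sigma\ \text{ or }\ \theta\ge\sigma^2. \tag{4.9}$$

For $x\le4/3$ we have $\Phi(k,t')\ge0$. Either $\psi(x)\le1-\sigma^2$, or (4.7) applies with $\theta\ge\sigma^2$. In both cases $K\le e^\beta\zeta$, and (4.8) gives the claim.

For $x\ge4/3$, the inequality $\kappa'\ge\kappa$ gives $q-q'\le2\kappa^2(t-t')$. Hence $\ln K\le(1-t'/t)\beta\psi(x)$. In this region $\psi(x)\le\frac12-x^4/40$, so by (4.3)

$$\ln K\le\tfrac12\beta-\tfrac1{40}\beta(1-\theta)x^4.$$

The claim again follows from (4.8).

Next,

$$\int(1+x^6)\,x^2e^{-(1-\theta)x^4}D(k,t')\,d^dk\lesssim(1-\theta)^{-1/2}. \tag{4.10}$$

For $\theta\le1/2$ the factor multiplying $D$ is bounded. For $\theta\ge1/2$, use $x^2e^{-(1-\theta)x^4}\le(1-\theta)^{-1/2}$ together with (4.3) and (4.4).

Insert (4.9) into (4.5) and integrate over $\theta$, using (4.10) for the integral over $k$ and (4.4) for the supremum. Treat $n_{old}$ with (4.6), (4.8) and $e^\Phi=e^{\beta}e^{-\beta(x^2-1)^2}$. The result is

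$$\sup_{|x-1|>\sigma}n\le\zeta\kappa^{-d},\qquad \int_{|x-1|>\sigma}(1+x^6)\,n\,d^dk\le\zeta. \tag{4.11}$$

**Closing the argument.** The shell carries weight $1+O(\zeta)$, which proves (2.5). Taking logarithms in (2.5) gives $\beta=\Lambda+O(\ln\Lambda)$. Equations (2.4), (4.8) and (4.11) give $\sup n\lesssim\Lambda^{1/2}\kappa^{-d}$. So the last three inequalities of (3.5) are strict.

Finally $\mu_2,\mu_4=1+O(\sigma)$, and (3.3) reads $\dot y=2|r|\kappa^2[1-y+O(\sigma)]$. Hence $y$ cannot reach $1/2$ or $3/2$ from inside. This proves Theorem 2, with $T_0=T^2$. ∎

### *Approach to scaling: proof of Theorem 3*

Fix a small $\epsilon$, put $\nu=\omega/2<1$, and let $\sigma$ now denote its limit $\ell^{-1/2}\ln\ell$. Implied constants depend only on $d$ and $\nu$. Constants written $c'$ may also depend on $\epsilon$ and on the solutions, but not on time.

Use $q$ as the time variable. By (2.5), $\beta=B+O(\sigma)$ for $q\ge q_0$, with $q_0$ large. Define

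$$u_q=B/\beta,\qquad f_q(z)=(B/q)^{d/2}\,n\big(z\sqrt{B/q}\big),\qquad H_q=f_q*f_q*f_q.$$

Then $x=z\sqrt{u_q}$, and (3.4) becomes

$$f_q=f_q^{old}+2\epsilon Bz^2\int_{q_0/q}^1K\,\theta^{d/2}H_{\theta q}(\sqrt\theta z)\,d\theta, \tag{4.12}$$

$$\ln K=B\big[2z^2(1-\theta)-z^4(u_q-\theta^2u_{\theta q})\big].$$

Since $\beta$ is bounded, the argument for (4.6) gives $\int f_q^{old}\le c'q^{-d/2}$. Also $1-m\le c'/q$.

Let $(\tilde u,\tilde f)$ be a second solution with the same $\epsilon$, also obeying (3.5). It may be the shifted pair $(u_{\lambda q},f_{\lambda q})$ with $1\le\lambda\le2$. This pair satisfies the same equation, with constants uniform in $\lambda$.

Let $\Sigma$ be the shell $|z-1|\le2\sigma$, and set

$$U_q=B|u_q-\tilde u_q|,\qquad V_q=\int_\Sigma|f_q-\tilde f_q|+\ell^2\int_{\Sigma^c}|f_q-\tilde f_q|,$$

$$Z(q)=\sup_{q_0\le p\le q}p^\nu(\sigma U_p+V_p).$$

The aim is to show that $Z$ is bounded.

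Split the integral term of (4.12) as $P+E$. Here $P$ comes from $z\in\Sigma$ and $\theta\le2\sigma^2$, and $E$ is the rest.

**The remainder.** The bound (4.9) applies to $E$ for both solutions, with $x^4$ replaced by $z^4/2$. In particular $\int E\le\zeta$. We also have

$$\int|H-\tilde H|\le3V,\qquad |K-\tilde K|\le z^4(U_q+U_{\theta q})\max(K,\tilde K).$$

Using (4.10), whose proof is unchanged, we get

$$\int|E-\tilde E|\le\zeta q^{-\nu}Z\int_0^1\theta^{-\nu}(1-\theta)^{-1/2}d\theta\lesssim\zeta q^{-\nu}Z. \tag{4.13}$$

**The source.** For radial functions on $\Sigma$, define

$$\|\phi\|_*=\sup|\phi|+\sigma^{-1}\operatorname{osc}\phi,$$

where $\operatorname{osc}$ is the oscillation over $\Sigma$. This norm is submultiplicative. It is bounded by a constant times the $C^1$ norm, and also by $3\sigma^{-1}\sup|\phi|$.

At any time,

$$H-\tilde H=(f-\tilde f)*W,\qquad W=f*f+f*\tilde f+\tilde f*\tilde f.$$

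By (3.5), $W\lesssim\ell$. By (4.11), $W$ differs uniformly by $O(\zeta)$ from the function $W_\Sigma$ built from the restrictions of $f$ and $\tilde f$ to $\Sigma$. By Lemma 1, within a distance $O(\sigma)$ of the unit sphere, $W_\Sigma=3w+O(\sigma)$ and its gradient is bounded.

Evaluate $H-\tilde H$ at $\sqrt\theta z$, with $\theta\le2\sigma^2$. The part of $f-\tilde f$ outside $\Sigma$, and the correction $W-W_\Sigma$, together contribute $O(V/\ell)\lesssim\sigma^2V$ in supremum norm. In what is left, the constant $3w$ multiplies $\int_\Sigma(f-\tilde f)$, which is at most $|m-\tilde m|+V/\ell^2$ in modulus. Each $z$ derivative brings a factor $\sqrt\theta=O(\sigma)$. Hence

$$\big\|(H-\tilde H)(\sqrt\theta\,\cdot)\big\|_*\lesssim\sigma V+|m-\tilde m|. \tag{4.14}$$

The same decomposition shows that $H(\sqrt\theta z)=w+O(\sigma)$ and $\|H(\sqrt\theta\,\cdot)\|_*\lesssim1$.

On $\Sigma$, write $P=e^{B(2z^2-u_qz^4)}A$, where

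$$A(z)=\int_{q_0/q}^{2\sigma^2}\big[2\epsilon Bz^2\theta^{d/2}e^{-2Bz^2\theta}\big]\,e^{Bz^4\theta^2u_{\theta q}}\,H_{\theta q}(\sqrt\theta z)\,d\theta.$$

The bracket has norm $O(\epsilon B\theta^{d/2}e^{-B\theta})$. The middle factor has norm $O(1)$, and it differs between the two solutions by $O(\sigma^4U_{\theta q})$ in that norm. For $q\ge Bq_0$, both $\inf A$ and $\|A\|_*$ are of order $\epsilon B^{-d/2}$.

Now insert (4.14), using $\sigma U_{\theta q}+V_{\theta q}\le(\theta q)^{-\nu}Z(q)$. The average of $\theta^{-\nu}$ with weight $\theta^{d/2}e^{-B\theta}$ is $O(\ell^\nu)$. Therefore

$$\|\tilde A/A-1\|_*\lesssim\rho,\qquad \rho=q^{-\nu}\big[\sigma\ell^\nu Z(q)+c'\big]. \tag{4.15}$$

**Normalization.** For large $q$, both $\int P$ and $\int\tilde P$ lie in $[\frac12,1]$. By (4.13) and the bounds on $f^{old}$ and $1-m$, they differ by $O(\sigma\rho)$, after enlarging $c'$. The radial function

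$$\ln(\tilde P/P)=B(u_q-\tilde u_q)z^4+\ln(\tilde A/A)$$

is continuous on $\Sigma$. By the mean value theorem for integrals, it is $O(\sigma\rho)$ at some radius. Evaluating it there and using (4.15) gives $U_q\lesssim\rho$.

Its oscillation over $\Sigma$ is then $O(\sigma U_q+\sigma\rho)=O(\sigma\rho)$. So it is $O(\sigma\rho)$ everywhere on $\Sigma$, and $\int|P-\tilde P|\lesssim\sigma\rho$. Adding the contributions of $E$ and $f^{old}$ gives $V_q\lesssim\sigma\rho$.

We have shown that, for all large $q$,

$$q^\nu(\sigma U_q+V_q)\le c\,\ell^{\nu-1}(\ln\ell)^2\,Z(q)+c'. \tag{4.16}$$

Since $\nu<1$, the coefficient of $Z$ is below $1/2$ when $N$ is large. As $Z$ is finite on bounded intervals, it is bounded. Thus $U_q+V_q=O(q^{-\nu})$.

**The limit.** Apply this result to the shifted pairs and sum over dyadic intervals of $q$. It follows that $u_q$ converges, and that $f_q$ converges in $L^1$, both with error $O(q^{-\nu})=O(L^{-\omega})$. Applying it to two different solutions shows that their limits coincide. Put $2b^2=\lim\beta=B+O(\sigma)$.

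On bounded sets of $z$, dominated convergence allows passage to the limit in (4.12). In the variables $\xi=kL$ and $\eta=\sqrt\theta\,\xi$, the limiting equation is (2.10). Differentiating it gives

$$\xi\,\partial_\xi F+d\,F=-8\xi^4F+8b\xi^2(F+\epsilon F*F*F).$$

The right side is integrable, by the moment bound in (3.5). So $\xi\,\partial_\xi F\in L^1$, and dilations of $F$ are Lipschitz in $L^1$. The change of variable from $z$ to $\xi$ therefore preserves the rate, which proves (2.9).

The bounded sixth moment also makes $\mu_2$ and $\mu_4$ converge. By (3.3), $y$ converges. By (3.2) its limit is 1, since $\beta$ converges. Hence $Y=y\sqrt{\beta/2}\to b$. ∎

### *The hard-spin constraint*

Rapapa and Bray [9] impose $m\equiv1$. This replaces the last equation in (2.2) by $a=M_4/[(1+3\epsilon)M_2]$. Theorems 2 and 3 hold for this version too, with the initial state normalized to $m=1$.

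The new expression for $a$ is locally Lipschitz in the norm of section 3. For $\epsilon=0$ it is bounded by the square of the cutoff, so that solution is global, and $m=1$ forces $\beta\to\infty$ directly. Continuity in $\epsilon$ starts the argument on $[T,T^2]$, and (3.5) gives continuation. Every later use of (3.3) is replaced by the identity $y=\mu_4/[(1+3\epsilon)\mu_2]$. The other estimates are unchanged.

## 5 - Conclusions

In $d\ge2$ the conserved BH model has a flat spectrum of exponents for every finite $N$. For large $N$ its evolution is now controlled from the multiscaling regime to infinite time. Equation (2.7) supplies the crossover function left undetermined in [7].

The dependence of (2.6) on $\Delta$ and $N$ confirms the estimate of BH. Its amplitude accounts for the disagreement reported in [7]. For $d=2$,

$$t^*=\frac38\left(\frac{\Delta N}{S_{eq}^3}\right)^2\left(\ln\frac N{S_{eq}^2}\right)^3.$$

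The runs in [7] have $S_{eq}=10$, so the factor $S_{eq}^{-6}$ alone lowers $t^*$ by six orders of magnitude. For $\Delta=0.01$ the formula compares with their findings as follows.

| $N$ | $t^*$ from (2.6) | Behaviour reported in [7] |
|---|---|---|
| $10^4$ | $0.4$ | standard scaling throughout |
| $10^5$ | $1\times10^2$ | crossover observed |
| $10^6$ | $3\times10^4$ | crossover observed |
| $10^7$ | $6\times10^6$ | multiscaling throughout |

For their puzzling case $N=300$, $\Delta=1$, the formula gives $t^*<1$ in place of $10^7$. These comparisons are only indicative, since the runs are on a lattice and $\ell$ is moderate.

Theorem 3 settles the question raised in [9] in the negative. The exponent of the leading correction to scaling does not tend to zero, and its lower limit as $N\to\infty$ is at least 2. With the self-consistency condition of (2.1), the limit is exactly 2.

The threshold $N_0$ depends on the initial state and has not been estimated. For small $N$, Theorem 1 gives two-sided bounds but not convergence. The case $d=1$, where Lemma 1 fails, remains open. Finally, these results concern the BH equation. Its derivation from the Langevin dynamics rests on an uncontrolled closure [11].
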